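# GUMBEL LAWS FOR THE NUMERICAL RADII OF A RANDOM MATRIX

Claude

*Autonomous unpublished manuscript*

The numerical range of a large matrix with independent complex entries is close to a disc. Its support function is the largest eigenvalue of a Hermitian matrix depending on an angle, and the numerical radius and the inner numerical radius are the maximum and the minimum of this function. Bao and Cipolloni found the leading order of their deviations from the radius of the disc.

This paper determines the limit laws. After explicit centering and scaling, the two radii converge to independent Gumbel variables. For Gaussian entries, the Hermitian matrices at two angles form the coupled ensemble through which Adler and van Moerbeke studied the Dyson and Airy processes. We trade the derivative in the coupling for derivatives in the spectral levels. This yields two differential inequalities, one for small angles and one for large angles, which remain effective far into both tails. A comparison argument then removes the Gaussian assumption. In the Gaussian case we also prove a central limit theorem for the perimeter of the numerical range.

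## 1. Stating the theorems.

The *numerical range* of an $N\times N$ matrix $X$ is the compact convex set $W(X)=\{v^*Xv: v\in\mathbb C^N,\ |v|=1\}$. The *numerical radius* and the *inner numerical radius* are

$$r_+=\max\{|z|:z\in W(X)\},\qquad r_-=\min\{|z|:z\in\partial W(X)\}.$$

We take $X=N^{-1/2}(x_{pq})$, where the $x_{pq}$ are independent copies of a fixed complex variable $x$ with

$$Ex=Ex^2=0,\qquad E|x|^2=1,\qquad E|x|^k<\infty\ \text{ for all }k.\tag{1.1}$$

Gaussian $x$ gives the *Ginibre ensemble*.

Write $\lambda(M)$ for the largest eigenvalue of a Hermitian matrix $M$. The support function of $W(X)$ is $\lambda(H(\theta))/\sqrt2$, where

$$H(\theta)=\frac{e^{-i\theta}X+e^{i\theta}X^*}{\sqrt2}=H(0)\cos\theta+H(\pi/2)\sin\theta .$$

The *angular process* is the rescaled eigenvalue

$$A(s)=N^{2/3}\big(\lambda(H(N^{-1/6}s))-2\big),$$

defined on a circle of length $T=2\pi N^{1/6}$. Thus

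$$r_+=\sqrt2+\frac{\max A}{\sqrt2\,N^{2/3}},\qquad r_-=\sqrt2+\frac{\min A}{\sqrt2\,N^{2/3}},\tag{1.2}$$

the second formula being valid whenever its right side is positive.

Collins, Gawron, Litvak and Życzkowski [8] proved that the numerical range of a Ginibre matrix tends to the disc of radius $\sqrt2$. Bao and Cipolloni [3] studied the radii through the angular process. They identified $N^{-1/6}$ as the angle at which it decorrelates, and proved that, in probability,

$$\max A\sim\tfrac14(\log N)^{2/3},\qquad \min A\sim-(2\log N)^{1/3}.$$

This leaves open the size and the law of the fluctuations. For the spectral radius, the corresponding question was answered by Rider [20] in the Gaussian case and by Cipolloni, Erdős and Xu [7] in general. For the numerical radii it has, to our knowledge, remained open even for the Ginibre ensemble.

Put $\ell=\log N$ and, with $\zeta$ the Riemann zeta function,

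$$\begin{aligned}
\gamma_+&=\tfrac16\ell-\tfrac23\log\ell-\tfrac12\log(2\pi), & u_+&=(3\gamma_+/4)^{2/3}, & b_+&=\ell^{1/3},\\
\gamma_-&=\tfrac16\ell+\tfrac58\log\ell+\tfrac12\log\pi-\tfrac56\log2+\zeta'(-1), & u_-&=(12\gamma_-)^{1/3}, & b_-&=(\ell/4)^{2/3}.
\end{aligned}$$

**THEOREM 1.1** (Numerical radii). *Assume (1.1), and define $Y_+$ and $Y_-$ by*

$$r_\pm=\sqrt2\pm\frac1{\sqrt2\,N^{2/3}}\Big(u_\pm+\frac{Y_\pm}{b_\pm}\Big).$$

*Then, for all real $y_+$ and $y_-$,*

$$\lim_{N\to\infty}P(Y_+\le y_+,\ Y_-\le y_-)=\exp\big(-e^{-y_+}-e^{-y_-}\big).$$

The Gaussian case is proved in Section 5 and the general case in Section 6. The Hausdorff distance between two compact convex sets is the uniform distance between their support functions. Since $u_+/u_-\to\infty$, we obtain:

**COROLLARY 1.2.** *With probability tending to $1$, the Hausdorff distance from $W(X)$ to the disc $\{|z|\le\sqrt2\}$ equals $r_+-\sqrt2$. It therefore obeys the same Gumbel law.*

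In the Ginibre case, $H(0)$ and $H(\pi/2)$ are independent GUE matrices, with density proportional to $e^{-N\operatorname{Tr}M^2/2}$, and $A$ is stationary. The pair $(H(0),H(\theta))$ has density proportional to

$$\exp\Big(-\frac N{2(1-c^2)}\operatorname{Tr}(M_1^2+M_2^2-2cM_1M_2)\Big),\qquad c=\cos\theta .\tag{1.3}$$

Adler and van Moerbeke [1] treat the Dyson process at two times as the coupled ensemble (1.3). They relate the derivative in $c$ to derivatives in the spectral levels, and read off the decorrelation of the Airy process from the resulting PDE; see also Widom [21].

We use the same ensemble, and our differential relations resemble theirs, but we do not use their PDE. Our levels move with $N$, and the matrices at three or more angles are not coupled in a chain. So we close the differential relations by estimates, where [1] closes them by integrability. The outcome is the next two theorems, proved in Sections 3 and 4. Here and below, $N$ is taken sufficiently large.

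**THEOREM 1.3** (Small angles). *Let $X$ be Ginibre, let $\phi$ be a bounded nonincreasing $C^1$ function with bounded derivative, and put*

$$J(r,y)=E\,\phi\big(\max(A(0),A(r))-y\big).$$

*Then $\partial J/\partial r\le0$ for $0<r<T/2$. Moreover, with $D$ a suitable absolute constant times $\ell^{1/3}$,*

$$\Big(\frac\partial{\partial r}+\frac18\frac\partial{\partial y}\Big)J\le N^{-100}\|\phi'\|_\infty\qquad\text{for }0<r\le1/D.\tag{1.4}$$

**THEOREM 1.4** (Large angles). *Let $X$ be Ginibre, and let $\phi:\mathbb R\to[0,1]$ be Lipschitz with $|\phi'|\le\ell^3\phi$. Divide finitely many points $s_i$ of the circle into groups $\mathcal I_1,\dots,\mathcal I_m$, so that points in different groups have circular distance $d_{ij}\ge\ell^4$. Then*

$$\Big|E\prod_i\big(1-\phi(A(s_i))\big)-\prod_{k=1}^mE\prod_{i\in\mathcal I_k}\big(1-\phi(A(s_i))\big)\Big|\le\sum\Big(\frac{15\,\ell^7\,(E\phi(A(0)))^2}{d_{ij}^2}+N^{-98}\Big),$$

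*where the sum runs over the pairs $i<j$ lying in different groups.*

The same tools describe an average of the support function. Let $\Gamma(t)$ be the covariance of the Airy process at times $0$ and $t$, normalized as in [1].

**THEOREM 1.5** (Perimeter). *Let $X$ be Ginibre, and let $\mathcal P_N$ be the perimeter of $W(X)$. Then $N^{3/4}(\mathcal P_N-E\mathcal P_N)$ converges in law to a centered Gaussian variable of variance*

$$\pi\int_{-\infty}^\infty\Gamma(s^2/2)\,ds .$$

This is proved in Section 7. Two estimates on a single GUE matrix are deferred to Section 8.

Several ingredients are classical. The scheme of Section 5, with Rice's formula on blocks and a comparison with independent blocks, is that of Cramér and Berman for scalar Gaussian processes; see [15]. Theorem 1.4 plays the part of Berman's normal comparison lemma. The appearance of eigenvector overlaps in Gaussian interpolation is familiar from Chatterjee [6]. Lemma 2.4 is Pitt's theorem [19] for a different cone, and Section 7 follows Newman [17]. Section 6 is a Green function comparison in the manner of Erdős, Yau and Yin [11], with the extremes smoothed as in Landon, Lopatto and Marcinek [14].

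## 2. The largest eigenvalues of coupled matrices.

Except in Section 6, all matrices are Gaussian. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. Inequalities between Hermitian matrices refer to quadratic forms. We put $\delta=1/\ell$, so that $b_\pm\delta\to0$.

The small deviation bounds of Ledoux and Rider [16], together with Gaussian concentration when $\eta>N^{2/3}$, give

$$P(|A(0)|\ge\eta)\le Ce^{-\kappa\eta^{3/2}},\qquad\eta\ge0.\tag{2.1}$$

Let $\Psi_\pm(u)=P(\pm A(0)>u)$, and let $f_\pm=-\Psi_\pm'$ be the density of $\pm A(0)$. The next two lemmas are proved in Section 8.

**LEMMA 2.1.** *The functions $\log\Psi_\pm$ are concave. For $u=u_\pm+y/b_\pm$, locally uniformly in $y$,*

$$\frac T{\sqrt{2\pi}}\,f_\pm(u)\to e^{-y},\qquad\frac{f_\pm(u)}{b_\pm\Psi_\pm(u)}\to1 .$$

**LEMMA 2.2.** *Let $B$ be a random Hermitian matrix of size $N-1$ whose eigenvalues interlace those of a GUE matrix of size $N$. Let $h\in\mathbb C^{N-1}$ be independent of $B$, with independent centered complex Gaussian entries of variance $1/N$. Let $1\le\eta\le N^{1/3}$ and $z=2+\eta N^{-2/3}$. Then, with probability at least $1-Ce^{-\kappa\eta^{3/2}}$,*

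$$B<z\qquad\text{and}\qquad1-2\sqrt\eta\,N^{-1/3}\le h^*(z-B)^{-1}h\le1.\tag{2.2}$$

### 2.1. *The derivative in the coupling.*

Jointly Gaussian GUE matrices $M_1,\dots,M_n$ are said to have *couplings* $c_{ij}$ if

$$E\operatorname{Tr}(M_iV)\operatorname{Tr}(M_jV')=c_{ij}\operatorname{Tr}(VV')/N$$

for all Hermitian $V,V'$. In particular $c_{ii}=1$. Let $v_i$ be a unit top eigenvector of $M_i$, and set

$$\lambda_i=\lambda(M_i),\qquad A_i=N^{2/3}(\lambda_i-2),\qquad Q_{ij}=|v_i^*v_j|^2 .$$

**LEMMA 2.3.** *Let the couplings depend affinely on $\tau\in[0,1]$, and let $\phi_1,\dots,\phi_n$ be Lipschitz. Then $E\prod_i\phi_i(A_i)$ is absolutely continuous in $\tau$, with derivative*

$$N^{1/3}\sum_{i<j}\frac{dc_{ij}}{d\tau}\,E\Big[\phi_i'(A_i)\,\phi_j'(A_j)\,Q_{ij}\prod_{k\ne i,j}\phi_k(A_k)\Big].$$

PROOF. For smooth $F_i$ with bounded derivatives, Gaussian integration by parts gives

$$\frac d{d\tau}E\prod_iF_i(M_i)=\frac1N\sum_{i<j}\frac{dc_{ij}}{d\tau}\,E\Big[\operatorname{Tr}(\nabla F_i\nabla F_j)\prod_{k\ne i,j}F_k\Big].\tag{2.3}$$

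No second derivatives occur, because the $c_{ii}$ are constant. By mollification and dominated convergence, the integrated form of (2.3) extends to Lipschitz $F_i$. For $F_i=\phi_i(A_i)$, the gradient is almost everywhere $N^{2/3}\phi_i'(A_i)v_iv_i^*$. □

**LEMMA 2.4.** *Let $\Lambda$ be a Hermitian matrix of any size, with density proportional to $e^{-N\operatorname{Tr}\Lambda^2/2}$. Two square integrable functions of $\Lambda$ which are nondecreasing in the matrix order have nonnegative covariance.*

PROOF. Truncation and mollification preserve monotonicity, so we may take the functions smooth with bounded derivatives. Their gradients are then positive semidefinite, whence $\operatorname{Tr}(\nabla F_1\nabla F_2)\ge0$. Integrate (2.3), which holds in any size, from $c_{12}=0$ to $c_{12}=1$. □

### 2.2. *Splitting off the top eigenvector.*

A pair with coupling $c\in[-1,1]$ can be written as $M_2=cM_1+\sqrt{1-c^2}\,G$, with $G$ a GUE matrix independent of $M_1$. Complete $v_1$ to an orthonormal basis, uniformly at random. In this basis

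$$M_1=\begin{pmatrix}\lambda_1&0\\0&\Lambda\end{pmatrix},\qquad G=\begin{pmatrix}N^{-1/2}\xi&h^*\\h&\hat G\end{pmatrix}.\tag{2.4}$$

By unitary invariance of $G$, the variables $(\lambda_1,\Lambda)$, $\xi$, $h$ and $\hat G$ are independent, and $\xi$ is standard normal.

The lower right block of $M_2$ is $B=c\Lambda+\sqrt{1-c^2}\,\hat G$. It is independent of $h$ and interlaces $M_2$, so Lemma 2.2 applies to it. For real $z>B$, the Schur complement is

$$\mathcal S(z)=z-c\lambda_1-\sqrt{1-c^2}\,N^{-1/2}\xi-(1-c^2)\,h^*(z-B)^{-1}h .\tag{2.5}$$

We have $M_2<z$ if and only if $B<z$ and $\mathcal S(z)>0$. In that case $v_1^*(z-M_2)^{-1}v_1=1/\mathcal S(z)$.

Put

$$\eta_0=K\ell^{2/3},\qquad z_0=2+\eta_0N^{-2/3},\qquad D=5\sqrt{\eta_0}.$$

Let $\mathcal G$ be the event that $\lambda_1\le z_0$ and that (2.2) holds with $\eta=\eta_0$. This event does not involve $\xi$. We fix the constant $K$ so large that

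$$P(\mathcal G^c)\le N^{-100}\qquad\text{for every }c\in[-1,1].\tag{2.6}$$

## 3. The joint distribution at small angles.

PROOF OF THEOREM 1.3. Put $\theta=N^{-1/6}r\in(0,\pi)$. Use (2.4) with $M_1=H(0)$, $G=H(\pi/2)$ and $c=\cos\theta$. Then $A_1=A(0)$ and $A_2=A(r)$, and first order perturbation theory gives $A'(0)=\xi$.

By stationarity, $J(r-s,y)=E\phi(\max(A(s),A(r))-y)$. The function of $s$ under the expectation has an integrable Lipschitz constant, and $A_1\ne A_2$ almost surely. Differentiating at $s=0$, we find

$$\frac{\partial J}{\partial r}=E\big[\,|\phi'(A_1-y)|\ \xi\ \mathbf 1\{A_2<A_1\}\big].\tag{3.1}$$

Since (1.3) is symmetric in the two matrices, we also have

$$\frac{\partial J}{\partial y}=2E\big[\,|\phi'(A_1-y)|\ \mathbf 1\{A_2<A_1\}\big].\tag{3.2}$$

Condition on everything except $\xi$. The event $\{A_2<A_1\}$ is empty unless $B<\lambda_1$. In that case, by (2.5), it equals $\{\xi<\xi_0\}$, where

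$$\xi_0=N^{1/2}\tan(\theta/2)\,\big(\lambda_1-(1+c)\,h^*(\lambda_1-B)^{-1}h\big).$$

As $E[\xi\mathbf 1\{\xi<\xi_0\}]\le0$ for every $\xi_0$, formula (3.1) shows that $\partial J/\partial r\le0$.

Now let $r\le1/D$, and suppose that $\mathcal G$ holds and $B<\lambda_1$. Then $(\lambda_1-B)^{-1}\ge(z_0-B)^{-1}$. By (2.2), the last factor in $\xi_0$ is at most

$$\eta_0N^{-2/3}+(1-c)+4\sqrt{\eta_0}\,N^{-1/3}\le DN^{-1/3}.$$

Since $\tan(\theta/2)\le\theta$, it follows that $\xi_0\le Dr\le1$. Therefore

$$E[\xi\mid\xi<\xi_0]\le E[\xi\mid\xi<1]=-0.287\ldots<-\tfrac14 .$$

Use this in (3.1) on $\mathcal G$, and discard the nonpositive contribution of $\mathcal G^c$. Comparison with (3.2), using (2.6), gives (1.4). □

Choose $\phi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$, with $|\phi'|\le2\ell$. Integrating (1.4) along its characteristics, and using the monotonicity in $r$, we get

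$$P(A(0)\le y,\ A(r)\le y)\le P\Big(A(0)\le y+\delta-\tfrac18\min(r,1/D)\Big)+N^{-99}\tag{3.3}$$

for $0<r<T/2$. This will separate the deep minima. The high maxima will be separated by the following estimate.

**PROPOSITION 3.1.** *In the setting of (2.4), let $0\le c<1$ and $1\le u\le N^{1/3}$. Then, on the event $\{\xi\le0\}$,*

$$P(A_2>u\mid A_1=u,\ \xi)\le Ce^{-\kappa u^{3/2}}.$$

PROOF. Put $z=2+uN^{-2/3}$. Given $\lambda_1=z$, the matrix $\Lambda$, with eigenvalues $\mu_j$, has density proportional to

$$e^{-N\operatorname{Tr}\Lambda^2/2}\prod_j(z-\mu_j)_+^2 .$$

The product is nonincreasing in $\Lambda$. For fixed $\xi$, $h$ and $\hat G$, the indicator of $\{\lambda_2>z\}$ is nondecreasing in $\Lambda$, because $c\ge0$. By Lemma 2.4, deleting the product from the density can only increase the probability.

After this deletion, $B$ is distributed as a principal minor of a GUE matrix. So Lemma 2.2 applies with $\eta=u$. When (2.2) holds and $\xi\le0$,

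$$\mathcal S(z)\ge2(1-c)-(1-c^2)=(1-c)^2>0,$$

and hence $M_2<z$. □

## 4. The joint distribution at large angles.

For a pair with coupling $c$, put $t=N^{1/3}(1-c)$ and $Q=Q_{12}$. Independence corresponds to $t_0=N^{1/3}$, and always $t\le2t_0$. Two points at circular distance $d$ correspond to

$$t=N^{1/3}\big(1-\cos(N^{-1/6}d)\big)\ge d^2/5.\tag{4.1}$$

**LEMMA 4.1.** *If $1\le\eta\le\min(t,N^{1/3})$, then $P(Q>4\eta/t^2)\le Ce^{-\kappa\eta^{3/2}}$.*

PROOF. Put $z=2+\eta N^{-2/3}$. Outside an event of the stated probability, (2.2) holds, $|A_1|$ and $|A_2|$ are less than $\eta$, and $|\xi|\le t^{3/2}/3$. Then $M_2<z$ and $z-c\lambda_1\ge2(1-c)$, so

$$\mathcal S(z)\ge(1-c)^2-\sqrt{2(1-c)}\,N^{-1/2}|\xi|=N^{-2/3}\big(t^2-\sqrt{2t}\,|\xi|\big)\ge\tfrac12N^{-2/3}t^2 .$$

The spectral theorem now gives

$$Q\le(z-\lambda_2)\,v_1^*(z-M_2)^{-1}v_1=\frac{z-\lambda_2}{\mathcal S(z)}\le\frac{4\eta}{t^2}.\qquad\square$$

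PROOF OF THEOREM 1.4. Consider first a single pair, and put

$$I(t)=E[\phi(A_1)\phi(A_2)],\qquad\Theta(t)=E\big[\,|\phi'(A_1)\phi'(A_2)|\,Q\,\big],\qquad\bar\phi=E\phi(A(0)).$$

Lemma 2.3, and Lemma 4.1 with $\eta=\ell/4$, give

$$|I'(t)|\le\Theta(t)\le\frac{\ell^7}{t^2}\,I(t)+N^{-100}\qquad\text{for }t\ge\ell .\tag{4.2}$$

We know that $I(t_0)=\bar\phi^2$. If $t\ge\ell^7$, the integral of the coefficient of $I$ between $t$ and $t_0$ is at most $1$. Gronwall's inequality therefore gives $I(t)\le3\bar\phi^2+N^{-99}$. Substitute this in (4.2) and note that $|t^{-1}-t_0^{-1}|\le t^{-1}$. We obtain

$$\Big|\int_t^{t_0}\Theta(t')\,dt'\Big|\le\frac{3\ell^7\bar\phi^2}{t}+N^{-98},\qquad\ell^7\le t\le2t_0 .\tag{4.3}$$

Now take the matrices $H(N^{-1/6}s_i)$, and multiply the couplings between different groups by $\tau\in[0,1]$. The new coupling matrix is a convex combination of the original one and its block diagonal part, so it is positive semidefinite. At $\tau=0$ the groups are independent.

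Apply Lemma 2.3 with $\phi_i=1-\phi$, and bound the factors with $k\ne i,j$ by $1$. What remains of each term depends on two matrices only. Its integral over $\tau$ is at most the left side of (4.3), with $t$ given by (4.1) for $d=d_{ij}$. As $t\ge d_{ij}^2/5\ge\ell^7$, the theorem follows. □

## 5. The radii for the Ginibre ensemble.

### 5.1. *Regularity of the angular process.*

Hermitian matrices with a repeated eigenvalue form a set of codimension $3$. So almost surely no $H(\theta)$ has one, and $A$ is smooth. Since $H''=-H$, perturbation theory gives, in the notation (2.4),

$$A'(0)=\xi,\qquad A''(0)=N^{1/3}\big(-\lambda_1+2h^*(\lambda_1-\Lambda)^{-1}h\big).$$

On the event $\mathcal G$ for $c=1$ this implies $A''(0)\ge-D$. In all cases $A''(0)\ge-N^{1/3}|\lambda_1|$. By (2.6), stationarity, and the inequalities of Cauchy–Schwarz and Markov, the event

$$\mathcal R=\Big\{\int_0^T\big[(|A'|-\ell)_++(A''+D)_-\big]\,ds\le\frac1N\Big\}$$

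satisfies $P(\mathcal R^c)\le N^{-40}$. On $\mathcal R$, for all $s$ and all $|r|\le1$,

$$|A(s+r)-A(s)|\le\ell|r|+N^{-1},\tag{5.1}$$

$$A(s+r)\ge A(s)+rA'(s)-\tfrac12Dr^2-|r|N^{-1}.\tag{5.2}$$

The *grid* of an interval $[s_0,s_0+S]$ is its subdivision into $\lceil S\ell^3\rceil$ equal parts. On $\mathcal R$, by (5.1), $A$ varies by less than $\delta$ between neighboring grid points.

### 5.2. *One block.*

Fix a sign $\sigma\in\{+,-\}$, a level $u$ and a number $\varepsilon\in[0,1)$. Call $s$ an *entrance* if $\sigma A(s)=u$ and $\sigma A'(s)>\varepsilon$. Let $Z$ be the number of entrances in $(0,S)$.

Let $w(s)\ge0$ be a functional of the shifted path $A(s+\cdot)$. The area formula and stationarity give Rice's formula: for almost every $u$,

$$E\sum_{\text{entrances }s\in(0,S)}w(s)=Sf_\sigma(u)\,E\big[\,|A'(0)|\,\mathbf 1\{\sigma A'(0)>\varepsilon\}\,w(0)\bigm|\sigma A(0)=u\big].\tag{5.3}$$

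The variable $A'(0)$ is standard normal and independent of $A(0)$. Hence

$$EZ=\frac{Sf_\sigma(u)}{\sqrt{2\pi}}\,e^{-\varepsilon^2/2}.\tag{5.4}$$

By Sard's theorem, almost every level is almost surely not a critical value of $\sigma A$. So (5.4) with $\varepsilon=0$ gives

$$P\Big(\max_{[0,S]}\sigma A>u\Big)\le\Psi_\sigma(u)+\frac{Sf_\sigma(u)}{\sqrt{2\pi}}.\tag{5.5}$$

This extends to every $u$ by monotonicity and continuity.

From now on write $u^\pm=u_\pm+y_\pm/b_\pm$.

**PROPOSITION 5.1.** *Let $\ell^5/2\le S\le2\ell^5$, and let $\mathcal E_\sigma=\{\max_{[0,S]}\sigma A>u^\sigma\}$. Then, locally uniformly in $(y_+,y_-)$,*

$$\frac TS\,P(\mathcal E_+\cup\mathcal E_-)\to e^{-y_+}+e^{-y_-}.$$

PROOF. The upper bound follows from (5.5) and Lemma 2.1.

For the lower bound, fix $\sigma$ and $\varepsilon\in(0,1)$, and write $u=u^\sigma$. After increasing $u$ by at most $\delta$, we may assume that (5.3) holds for the weights used below. We have

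$$P(\mathcal E_\sigma)\ge P(Z\ge1)=EZ-E(Z-1)_+ .$$

We claim that

$$E(Z-1)_+=o(1/T).\tag{5.6}$$

For fixed real $z$, the function $\det(H(\theta)-z)$ is almost surely a nonzero trigonometric polynomial of degree at most $N$. Thus $Z\le2N$, and $\mathcal R^c$ contributes negligibly to (5.6).

Put $\rho=\varepsilon/D$. On $\mathcal R$, inequality (5.2) shows that every entrance $s$ satisfies

$$A(s+\sigma r)>A(s)\qquad\text{for }0<r\le\rho .\tag{5.7}$$

In particular, distinct entrances are more than $\rho$ apart.

(i) *The case $\sigma=+$.* If $s'<s$ are entrances in $(0,S)$, then by (5.7) $A$ exceeds $u$ on $(s',s'+\rho]$, which lies in $(s-S,s)$. So on $\mathcal R$,

$$(Z-1)_+\le\frac1\rho\sum_{\text{entrances }s\in(0,S)}\int_0^S\mathbf 1\{A(s-r)>A(s)\}\,dr .$$

The pair $(H(0),H(-N^{-1/6}r))$ has the form (2.4) with $G=-H(\pi/2)$, so that $\xi=-A'(0)$. Its coupling is positive for $r\le S$. Formula (5.3) and Proposition 3.1 therefore bound the expectation of the right side by

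$$C\rho^{-1}S^2f_+(u)\,e^{-\kappa u^{3/2}}.$$

Here $f_+(u)=O(1/T)$ and $u^{3/2}\sim\ell/8$. This proves (5.6) for $\sigma=+$.

(ii) *The case $\sigma=-$.* Replace each entrance by a nearest grid point. On $\mathcal R$, the resulting points are at least $\rho/2$ apart, and $A\le-u+\delta$ at each of them. There are $O(\ell^{16})$ pairs of grid points, and $2\delta\le\rho/32$ for large $N$. So (3.3) gives

$$E\big[Z(Z-1)\mathbf 1_{\mathcal R}\big]\le C\ell^{16}\big(\Psi_-(u+\rho/32)+N^{-99}\big).$$

By the concavity in Lemma 2.1,

$$\Psi_-(u+\rho/32)\le\Psi_-(u)\,e^{-b_-\rho/64}.$$

Since $b_-\rho$ is a constant multiple of $\varepsilon\ell^{1/3}$, the exponential is smaller than any power of $1/\ell$. As $\Psi_-(u)=O(1/T)$, this proves (5.6) for $\sigma=-$.

Combine (5.4), (5.6) and Lemma 2.1, and let $\varepsilon\to0$. We get $(T/S)P(\mathcal E_\sigma)\to e^{-y_\sigma}$ for each sign.

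(iii) *Both extremes in one block.* Apply Lemma 2.3 to a nondecreasing and a nonincreasing function, and approximate indicators. For a pair with coupling $c\ge0$, this shows that

$$P(A_1>u,\ -A_2>u')\le\Psi_+(u)\Psi_-(u').$$

Passing to the grid, we conclude that

$$P(\mathcal E_+\cap\mathcal E_-)\le C\ell^{16}\,\Psi_+(u^+-\delta)\,\Psi_-(u^--\delta)+P(\mathcal R^c)=o(1/T).\qquad\square$$

### 5.3. *The whole circle.*

PROOF OF THEOREM 1.1 FOR GAUSSIAN ENTRIES. Cut the circle into $m=\lfloor T/\ell^5\rfloor$ equal arcs. Cut each arc into a block of length $S=T/m-\ell^4$, followed by a gap of length $\ell^4$. By (5.5) and Lemma 2.1, the probability that $A$ leaves $[-u^-,u^+]$ in some gap is $O(m\ell^4/T)=o(1)$.

Define

$$\phi(a)=\min\Big(1,\ \max\big(e^{\ell^3(a-u^+)},\,e^{\ell^3(-a-u^-)}\big)\Big).$$

This function satisfies $|\phi'|\le\ell^3\phi$. It equals $1$ outside $(-u^-,u^+)$, and it is at most $e^{-\ell^2}$ on $[-u^-+\delta,\,u^+-\delta]$. In particular $E\phi(A(0))=O(1/T)$.

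Let $\Pi$ be the expectation of the product of $1-\phi(A(s_i))$ over the grid points of all blocks. Let $\Pi_1$ be the same expectation for one block. There are $O(\ell^3)$ grid points per unit length, so $\sum d_{ij}^{-2}=O(T\ell^6)$. Theorem 1.4 gives

$$|\Pi-\Pi_1^m|\le C\ell^{13}/T\to0.\tag{5.8}$$

By the properties of $\phi$ and by (5.1), $1-\Pi_1$ lies between the values of $P(\mathcal E_+\cup\mathcal E_-)$ at the levels $u^\pm+\delta$ and $u^\pm-\delta$, up to an error $O(N^{-40})$. Since $mS/T\to1$, Proposition 5.1 and (5.8) show that

$$\Pi\to\exp\big(-e^{-y_+}-e^{-y_-}\big).$$

The same bounds on the whole circle read

$$P\big(\max\sigma A\le u^\sigma-\delta,\ \sigma=\pm\big)-o(1)\le\Pi\le P\big(\max\sigma A\le u^\sigma+\delta,\ \sigma=\pm\big)+o(1).$$

As $b_\pm\delta\to0$, the two variables $b_\pm(\max(\pm A)-u_\pm)$ converge jointly to independent Gumbel variables. By (1.2), they equal $Y_\pm$ with probability tending to $1$. □

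## 6. The radii for general entries.

We use three known facts. Let $H$ be Hermitian, with entries that are independent up to symmetry, centered and of variance $1/N$. Assume that the moments of $\sqrt N H_{pq}$ of each order are bounded. Write

$$R(z)=(z-H)^{-1},\qquad m(z)=\tfrac12\big(z-\sqrt{z^2-4}\big),\qquad \mathbf e=N^{-1/2}(1,\dots,1)^{\mathsf T},$$

so that $m$ is the Stieltjes transform of the semicircle law. For each fixed $\epsilon>0$, outside an event of probability smaller than any power of $1/N$:

(a) $|\lambda(H)-2|\le N^{-2/3+\epsilon}$;

(b) for all $p,q$ and all $z$ with $|z|\le3$ and $\operatorname{Im}z\ge N^{-0.9}$,
$$|R_{pq}(z)-m(z)\delta_{pq}|\le N^\epsilon\Big(\sqrt{\frac{|\operatorname{Im}m(z)|}{N\operatorname{Im}z}}+\frac1{N\operatorname{Im}z}\Big);$$

(c) $|\mathbf e^*v|^2\le N^{-1+\epsilon}$ for every unit eigenvector $v$ of $H$.

Facts (a) and (b) are eigenvalue rigidity and the local semicircle law [10, 11]. Fact (c) is isotropic delocalization [5]. The probability bounds depend only on $\epsilon$ and the moment bounds.

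PROOF OF THEOREM 1.1. Let $X^0$ be a Ginibre matrix independent of $X$, and put $X^\tau=\sqrt\tau\,X+\sqrt{1-\tau}\,X^0$. The matrices $H(\theta)$ built from $X^\tau$ satisfy the hypotheses above, uniformly in $\tau$ and $\theta$. Fix a small $\epsilon>0$, and put $\beta=N^\epsilon$ and $L=\beta N^{2/3}$. Below, constants $C$ in exponents are absolute.

(i) *Smoothing.* For $\theta_k=2\pi k/N$, $1\le k\le N$, define

$$a_k=\frac1\beta\log\operatorname{Tr}e^{L(H(\theta_k)-2)},\qquad a^\pm=\frac1\beta\log\sum_ke^{\pm\beta a_k}.$$

Then $|a^\pm-\max(\pm A)|\le2\ell/\beta+CN^{-1/3}\|X\|$. By (a), applied at four angles, $\|X\|\le C$ with probability tending to $1$. In view of Section 5, it suffices to prove that $EF(X)-EF(X^0)\to0$ for

$$F=\Phi\big(b_+(a^+-u_+),\ b_-(a^--u_-)\big),\qquad\Phi\in C_c^\infty(\mathbb R^2).$$

Regard $F$ as a function of $(a_1,\dots,a_N)$. The weights $e^{\pm\beta a_k}/\sum_le^{\pm\beta a_l}$ sum to $1$. Consequently

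$$\sum_{k_1,\dots,k_j}\Big|\frac{\partial^jF}{\partial a_{k_1}\cdots\partial a_{k_j}}\Big|=O(\beta^j),\qquad1\le j\le4.\tag{6.1}$$

(ii) *Resolvent bounds.* Work on the event that (a)–(c) hold for every $H=H(\theta_k)$. By (b), and since $m(2)=1$,

$$|R_{pq}(z)-\delta_{pq}|\le N^{-1/3+3\epsilon}\qquad\text{if }|\operatorname{Re}z-2|\le3N^{-2/3+\epsilon}\text{ and }|\operatorname{Im}z|=1/L.\tag{6.2}$$

Both (a) and (6.2) persist, with the bounds doubled, when one entry of $X^\tau$ is changed by at most $N^{-1/2+\epsilon}$. For (6.2) this follows from the Neumann series, since $H$ changes in at most two entries. For (a), note that as long as $\lambda=\lambda(H)$ stays in the window of (6.2), a unit top eigenvector satisfies

$$|v(p)|^2\le L^{-1}|\operatorname{Im}R_{pp}(\lambda+i/L)|\le1/L .$$

So $\lambda$ moves by at most $CN^{-1/2+\epsilon}/L$.

Let $\mathcal C$ be the boundary of the half strip $\{\operatorname{Re}z\le\lambda+1/L,\ |\operatorname{Im}z|\le1/L\}$, and let $z'$ be its upper corner. For $z$ on the vertical side, the spectral theorem gives

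$$|R_{pq}(z)-R_{pq}(z')|\le3\max_{p'}|\operatorname{Im}R_{p'p'}(z')|.$$

So the bound in (6.2) holds on that side as well, up to a constant factor.

(iii) *Derivatives in one entry.* For $w\in\mathbb C$, let $\partial^w_{pq}$ be the real directional derivative in the direction $w\,e_pe_q^*$. Take $|w|\le1$. This derivative moves $H(\theta_k)$ in the direction

$$V=\frac{e^{-i\theta_k}w\,e_pe_q^*+e^{i\theta_k}\bar w\,e_qe_p^*}{\sqrt2}.$$

Put $\mathcal Z=\operatorname{Tr}e^{LH}$. Cauchy's formula and an integration by parts give

$$(\partial^w_{pq})^j\mathcal Z=(j-1)!\,\frac L{2\pi i}\int_{\mathcal C}e^{Lz}\big(\operatorname{Tr}(RV)^j-\operatorname{Tr}V^j\big)\,dz;\tag{6.3}$$

the subtracted constant integrates to zero.

We have $L\int_{\mathcal C}|e^{Lz}|\,|dz|\le Ce^{L\lambda}\le C\mathcal Z$, and $\|R\|\le L$ on $\mathcal C$. Hence the derivatives of $F$ of order at most $4$ are bounded by a power of $N$, for every matrix. This allows us to ignore the exceptional events.

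Under the bounds of (ii), the part of $\mathcal C$ outside the window of (6.2) contributes $O(N^Ce^{-N^{2\epsilon}}\mathcal Z)$ to (6.3). On the rest of $\mathcal C$ we expand $R$ around the identity, using (6.2). This gives $(\partial^w_{pq})^j\mathcal Z=O(N^{-1/3+C\epsilon}\mathcal Z)$ for $1\le j\le4$.

For $p\ne q$ we have $\operatorname{Tr}V=0$ and $V^3=\frac12|w|^2V$. In this case the same expansion gives

$$\operatorname{Tr}(RV)^3=\tfrac32|w|^2\operatorname{Tr}(RV)+O(N^{-2/3+C\epsilon}).$$

In the chain rule for $F$, every term containing two or more derivatives of the traces $\mathcal Z$ is $O(N^{-2/3+C\epsilon})$, by (6.1). We conclude that

$$(\partial^w_{pq})^jF=O(N^{-1/3+C\epsilon}),\qquad1\le j\le4,\tag{6.4}$$

$$(\partial^w_{pq})^3F=3|w|^2\,\partial^w_{pq}F+O(N^{-2/3+C\epsilon}),\qquad p\ne q.\tag{6.5}$$

Next, $\partial^w_{pq}a_k=N^{2/3}\operatorname{Tr}(\varrho V)$ with $\varrho=e^{LH}/\mathcal Z$. At the unmodified matrix $X^\tau$, fact (c) gives

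$$\sum_{p\ne q}\varrho_{pq}=N\,\mathbf e^*\varrho\,\mathbf e-1=O(N^\epsilon).$$

Thus $\sum_{p\ne q}\partial^w_{pq}F=O(N^{2/3+C\epsilon})$. Together with (6.4) and (6.5), this yields

$$\sum_{p,q}(\partial^w_{pq})^3F(X^\tau)=O(N^{4/3+C\epsilon}).\tag{6.6}$$

(iv) *Interpolation.* The derivative of $EF(X^\tau)$ in $\tau$ is a sum of one term for each entry. Fix the other entries, and write $\psi(y)$ for $F$ as a function of this entry $y=X^\tau_{pq}\in\mathbb R^2$. The term is $E[\dot y\cdot\nabla\psi(y)]$, where the dot denotes $d/d\tau$.

Expand $\nabla\psi$ at $0$ to second order. The first two terms have zero expectation, because the first two moments of $y$ do not depend on $\tau$. The third term is

$$\frac16\,\frac d{d\tau}E\,\nabla^3\psi(0)(y,y,y)=\frac{\sqrt\tau}{4N^{3/2}}\,E\,\nabla^3\psi(0)(\tilde x,\tilde x,\tilde x),$$

where $\tilde x$ is an independent copy of $x$.

Outside a negligible event, all entries of $X^\tau$ are at most $N^{-1/2+\epsilon}$ in modulus. Then (6.4) holds on the whole segment from $0$ to $y$. So the Taylor remainder, and the error made in replacing $\nabla^3\psi(0)$ by $\nabla^3\psi(y)$, have expectation $O(N^{-7/3+C\epsilon}(\tau(1-\tau))^{-1/2})$. Summing over the entries,

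$$\frac d{d\tau}EF(X^\tau)=\frac{\sqrt\tau}{4N^{3/2}}\,E\sum_{p,q}(\partial^{\tilde x}_{pq})^3F(X^\tau)+O\Big(\frac{N^{-1/3+C\epsilon}}{\sqrt{\tau(1-\tau)}}\Big).$$

By (6.6) and homogeneity in $w$, we obtain $EF(X)-EF(X^0)=O(N^{-1/6+C\epsilon})$. This tends to $0$ for small $\epsilon$. □

## 7. The perimeter.

PROOF OF THEOREM 1.5. The perimeter of a planar convex set is the integral of its support function. Hence

$$N^{3/4}(\mathcal P_N-E\mathcal P_N)=\sqrt{\pi/T}\int_0^T\big(A(s)-EA(s)\big)\,ds .\tag{7.1}$$

By Lemma 2.3, a pair with parameter $t$ has

$$\operatorname{Cov}(A_1,A_2)=\int_t^{t_0}E_{t'}Q\ dt',\tag{7.2}$$

where $E_{t'}$ refers to the pair with parameter $t'$. Lemma 4.1 with $\eta=t^{1/4}$ gives $E_tQ\le Ct^{-7/4}$ for $t\ge1$. By (4.1), the covariance $\Gamma_N(s)$ of $A(0)$ and $A(s)$ therefore satisfies

$$|\Gamma_N(s)|\le C(1+|s|)^{-3/2},\qquad|s|\le T/2.\tag{7.3}$$

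For the coupling $c=\exp(-\frac12s^2N^{-1/3})$, the pair $(A_1,A_2)$ converges in law to the Airy process at times $0$ and $s^2/2$; see [1]. The covariances converge too, by (2.1). Replacing $c$ by $\cos(N^{-1/6}s)$ changes $t$ by $o(1)$, and (7.2) is $1$-Lipschitz in $t$. So $\Gamma_N(s)\to\Gamma(s^2/2)$ for each $s$.

Fix $S\ge1$, and cut the circle into $m=\lfloor T/S\rfloor$ equal arcs. Let $U_k$ be the integral of $A-EA$ over the $k$th arc. Approximate the $U_k$ by Riemann sums, and interpolate to independent arcs as in Section 4, using complex exponentials in Lemma 2.3. By (7.2) and (7.3), for real $\alpha$,

$$\Big|Ee^{i\alpha\sum_kU_k/\sqrt T}-\big(Ee^{i\alpha U_1/\sqrt T}\big)^m\Big|\le\frac{\alpha^2}T\iint_{\text{different arcs}}|\Gamma_N(s-s')|\,ds\,ds'\le\frac{C\alpha^2}{\sqrt S}.$$

For fixed $S$, the third absolute moment of $U_1$ is bounded, by (2.1). So, as $N\to\infty$, the $m$th power tends to

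$$\exp\Big(-\frac{\alpha^2}2\int_{-S}^S\Big(1-\frac{|s|}S\Big)\Gamma(s^2/2)\,ds\Big).$$

Let $S\to\infty$, using (7.3), and apply (7.1). □

## 8. Estimates for one matrix.

### 8.1. *The two tails.*

PROOF OF LEMMA 2.1. Let $F_2$ be the Tracy–Widom distribution. We first check that

$$|P(A(0)\le u)-F_2(u)|\le N^{-1/4}\qquad\text{for }u\ge-\ell .\tag{8.1}$$

Let $\varphi_k$ be the orthonormal Hermite functions, and put

$$\psi_k(y)=2^{-1/4}N^{1/12}\,\varphi_k\Big(\sqrt{2N}+\frac y{\sqrt2\,N^{1/6}}\Big).$$

Let $\mathcal K_k$ and $\mathcal K$ be the operators on $L^2(0,\infty)$ with kernels $\psi_k(u+y+y')$ and $\operatorname{Ai}(u+y+y')$. The integral form of the Hermite kernel, due to Tracy and Widom (see [13]), gives

$$P(A(0)\le u)=\det\big(I-\tfrac12(\mathcal K_N\mathcal K_{N-1}+\mathcal K_{N-1}\mathcal K_N)\big),\qquad F_2(u)=\det(I-\mathcal K^2).$$

For $k=N$ and $k=N-1$, the uniform Airy approximation of Hermite functions [18, Chapter 11], [13] gives

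$$\psi_k(y)=\operatorname{Ai}(y)+O(N^{-0.3})\quad(|y|\le\ell),\qquad|\psi_k(y)|\le Ce^{-y}\quad(y\ge0).$$

So the Hilbert–Schmidt norms of $\mathcal K$ and $\mathcal K_k-\mathcal K$ are $O(\ell)$ and $O(\ell N^{-0.3})$. The two operators subtracted from $I$ thus differ by $O(\ell^2N^{-0.3})$ in trace norm.

Both lie between $0$ and $I$, being compressions of projections. On this convex set the determinant is $1$-Lipschitz in trace norm, because its gradient has operator norm at most $1$. This proves (8.1).

As $u\to\infty$, one has [2, 9]

$$1-F_2(u)\sim\frac{e^{-4u^{3/2}/3}}{16\pi u^{3/2}},\qquad F_2(-u)\sim2^{1/24}e^{\zeta'(-1)}\,u^{-1/8}e^{-u^3/12}.$$

At $u=u_\pm+y/b_\pm$, the two exponents are $-\gamma_\pm-y+o(1)$. Both tails are then $N^{-1/6+o(1)}$, so the error in (8.1) is negligible. Substitution gives

$$\sqrt{2\pi}\,N^{1/6}\,b_\pm\,\Psi_\pm(u_\pm+y/b_\pm)\to e^{-y}.\tag{8.2}$$

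The joint density of the ordered GUE eigenvalues is log-concave. By Prékopa's theorem, so are $f_\pm$ and $\Psi_\pm$; compare [4]. The logarithm of the left side of (8.2) is therefore concave in $y$, and it tends to $-y$. It follows that the convergence is locally uniform, and that the derivative $-f_\pm/(b_\pm\Psi_\pm)$ tends locally uniformly to $-1$. □

### 8.2. *The quadratic form.*

PROOF OF LEMMA 2.2. We may assume that $\eta$ exceeds a large constant. Let $\nu_i$ be the eigenvalues of the GUE matrix and $\mu_j$ those of $B$. Put

$$z'=2+\tfrac12\eta N^{-2/3},\qquad g(y)=\frac{N^{-2/3}}{z-\min(y,z')}.$$

The function $g$ is nondecreasing, with values in $[0,2/\eta]$.

By (2.1) and interlacing, $B\le z'$ outside an event of probability $Ce^{-\kappa\eta^{3/2}}$. When $B\le z'$,

$$N^{1/3}h^*(z-B)^{-1}h=\Sigma:=\sum_jg(\mu_j)\,\chi_j,$$

where the $\chi_j$ are independent standard exponential variables, independent of $B$.

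Götze and Tikhomirov [12] proved that the expected eigenvalue counting function of the GUE differs from $N$ times the semicircle distribution function by at most an absolute constant. Integration by parts therefore gives

$$\bar g:=E\sum_ig(\nu_i)=N^{1/3}m(z)+O(1/\eta)=N^{1/3}-\sqrt\eta+O(1),$$

$$E\sum_ig(\nu_i)^2=N^{-1/3}|m'(z)|+O(1/\eta^2)\le C\eta^{-1/2}.$$

The $\nu_i$ form a determinantal process whose kernel is an orthogonal projection $\mathsf P$. Hence, for bounded $k\ge-1$,

$$E\prod_i\big(1+k(\nu_i)\big)=\det(I+\mathsf Pk\mathsf P)\le\exp\operatorname{Tr}(\mathsf Pk\mathsf P)=\exp E\sum_ik(\nu_i).$$

Let $|\alpha|\le\eta/4$, and take $k=\alpha g/(1-\alpha g)$, which is at most $\alpha g+2\alpha^2g^2$. Using interlacing in the first inequality, we find

$$Ee^{\alpha\Sigma}=E\prod_j\frac1{1-\alpha g(\mu_j)}\le2E\prod_i\frac1{1-\alpha g(\nu_i)}\le2\exp\big(\alpha\bar g+C\alpha^2\eta^{-1/2}\big).$$

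Markov's inequality, with $|\alpha|$ a small multiple of $\eta$, gives

$$P\big(|\Sigma-\bar g|>\tfrac12\sqrt\eta\big)\le4e^{-\kappa\eta^{3/2}}.$$

On the complementary event, $N^{1/3}-2\sqrt\eta\le\Sigma\le N^{1/3}$. This is (2.2). □

## APPENDIX: REMARK ABOUT REAL ENTRIES

Condition (1.1) excludes real matrices. For real $X$, the matrix $H(-\theta)$ is the complex conjugate of $H(\theta)$, so one half of the angular process determines the other. This suggests that Theorem 1.1 holds with $\gamma_\pm$ replaced by $\gamma_\pm-\log2$. We do not prove this. For real Gaussian entries, $H(\theta)$ and $H'(\theta)$ are in general not independent, and the decomposition (2.4) is no longer available.
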